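\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\OO}{{\rm O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\newcommand\name[1]{{\sc #1\/}}

\title[Invariants of the finite classical groups]{Invariants for the finite classical groups and their Sylow subgroups via classical invariant theory}
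\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a vector space over a finite field $\F$ of characteristic $p$, carrying a quadratic, hermitian or alternating form whose associated sesquilinear form is nondegenerate. Let $G$ be the isometry group and $P$ a Sylow $p$-subgroup. We determine the rings of invariants $\F[V]^G$ and $\F[V]^P$ by one argument, valid for all types, dimensions and characteristics. Both rings are complete intersections. They are generated by the classical invariants of a vector and its Frobenius twists, together with norms or with certain coefficients of a single orbit polynomial.

This settles the remaining families of orthogonal groups and so completes the computation of the invariants of the finite classical groups, begun by Dickson in 1911. For these groups it proves a conjecture of Ferreira and Fleischmann and a conjecture of Campbell, Shank and Wehlau. We also show that for $p\geq5$ an exceptional Chevalley group has no nontrivial irreducible representation in characteristic $p$ with Cohen--Macaulay invariants.
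\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a finite group $G$ acts linearly on a vector space $V$ of dimension $n$ over a field $\F$. The action extends to the polynomial ring $\F[V]$, and the fixed polynomials form a finitely generated graded algebra $\F[V]^G$. When the characteristic $p$ of $\F$ divides $|G|$, this algebra is seldom Cohen--Macaulay, and generators are known for few families of representations.

For the cyclic group $C_p$, \name{Wehlau} (\cite{W}) proved that generators can always be found among the norms, the transfers and the reductions modulo $p$ of the classical covariants of $\SL_2$. Now $C_p$ is a Sylow subgroup of $\SL_2(\F_p)$. For odd $p$, its indecomposable modules of dimensions two and three are the defining representations of the Sylow subgroups of $\Sp_2(p)$ and $\OO_3(p)$. Our subject is the passage to higher rank. We seek the invariants of each finite classical group, and of its Sylow $p$-subgroup, on the defining representation, with the dimension and the order $q$ of the field as parameters.

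In 1911, \name{Dickson} (\cite{D}) solved this problem for the general and special linear groups, and in 1975 \name{M\`ui} (\cite{Mui}) solved it for their Sylow subgroups. In the early 1990s, \name{Carlisle} and \name{Kropholler} found the invariants of the symplectic groups (see \cite[\S8.3]{B}) and the invariant fields of orthogonal and unitary groups (\cite{CK}). In 2005, \name{Kropholler}, \name{Mohseni Rajaei} and \name{Segal} (\cite{KRS}) treated the orthogonal groups over $\F_2$. In 2006, \name{Chu} and \name{Jow} (\cite{CJ}) treated the unitary groups. In 2024, \name{Campbell}, \name{Shank} and \name{Wehlau} (\cite{CSW1}) computed the invariants of the orthogonal groups of plus type in odd characteristic and of their Sylow subgroups. In 2025 they added the orthogonal groups of odd dimension in characteristic two (\cite{CSW2}). The Sylow subgroups of the symplectic groups were handled by \name{Chen}, \name{Shank} and \name{Wehlau} (\cite{ChSW}).

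Apart from small dimensions, this leaves $\OO_{2m+1}(q)$ and $\OO^-_{2m}(q)$ for odd $q$, and both $\OO^+_{2m}(q)$ and $\OO^-_{2m}(q)$ for even $q>2$. It also leaves the Sylow subgroups of these groups and of the unitary groups. As far as we know, none of these rings has been computed before.

Here we compute all of them. Suppose the form has Witt index $m\geq1$. Evaluating it on a vector and its Frobenius twists gives invariants $\xi_0,\xi_1,\dots$, and the orbit of a singular vector gives invariants $d_1,\dots,d_m$. Theorem~\ref{main} states that $\F[V]^G$ is minimally generated by
$$\xi_0,\xi_1,\dots,\xi_{n-2},\ d_1,\dots,d_m,$$
and that it is a complete intersection with $m-1$ relations. Theorem~\ref{sylow} states that the invariants of a Sylow subgroup form a complete intersection generated by $\xi_0,\dots,\xi_{n-3}$ and $n$ norms. Both theorems give explicit free bases over a system of parameters. In contrast with \cite{W}, no transfers are needed.

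The proof is the same for the orthogonal, unitary and symplectic groups. It uses none of the earlier computations except Dickson's, and so it also reproves the known cases with nondegenerate form. The shape of the answer is the one found in \cite{CSW1} for plus type in odd characteristic. That paper works with Khovanskii bases and Steenrod operations and has to construct the relations. We avoid this by combining a degree count, which rests on theorems of \name{Benson} and \name{Crawley-Boevey} (\cite{BCB}) and of \name{Broer} and \name{Chuai} (\cite{BC}), with a degeneration in which the type of the form disappears.

We then deduce that the special and commutator subgroups also have complete intersection invariants, and we show that nothing similar holds for the exceptional Chevalley groups when $p\geq5$. One family lies outside our hypotheses: the odd dimensional orthogonal groups in characteristic two, whose bilinear form is degenerate. Their invariants are given in \cite{CSW2}, and we do not treat their Sylow subgroups.

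\section{Preliminaries}

\subsection{Forms}
From now on $\F$ has $q$ elements. The space $V$ carries one of three structures, to which we attach a number $\eps$.
\begin{itemize}
\item[(O)] A quadratic form $Q$ for which $B(u,v):=Q(u+v)-Q(u)-Q(v)$ is nondegenerate. Here $\eps=0$.
\item[(U)] A nondegenerate hermitian form $B$, where $q$ is a square. Here $\eps=1/2$.
\item[(S)] A nondegenerate alternating form $B$. Here $\eps=1$.
\end{itemize}
For $c\in\F$ put $\bar c:=c^{q^\eps}$. In each case $B$ is linear in its first argument and $B(u,cv)=\bar cB(u,v)$. A vector $v$ is {\em singular} if $Q(v)=0$ in case (O), and if $B(v,v)=0$ in the other cases.

Let $G$ be the isometry group and $m$ the Witt index. Put
$$a:=n-2m,\qquad \kappa:=a+\eps,\qquad M:=q^{n-1+\eps},\qquad h:=M/q^m=q^{m-1+\kappa}.$$
For $m\geq 1$ the numbers $q^\eps$, $q^\kappa$, $M$ and $h$ are nonnegative integral powers of $p$. The possibilities are as follows.

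\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
Group & $a$ & $\eps$ & $\kappa$\\ \hline
$\OO^+_{2m}(q)$ & 0 & 0 & 0\\
$\OO_{2m+1}(q)$, $q$ odd & 1 & 0 & 1\\
$\OO^-_{2m+2}(q)$ & 2 & 0 & 2\\
$\GU_{2m}(\sqrt q)$ & 0 & $1/2$ & $1/2$\\
$\GU_{2m+1}(\sqrt q)$ & 1 & $1/2$ & $3/2$\\
$\Sp_{2m}(q)$ & 0 & 1 & 1\\
\multicolumn{4}{c}{Table 2.1. {\bf The isometry groups}}
\end{tabular}
\end{center}

Our reference for the geometry of these forms, including Witt's theorem, is \cite{T}. Let $s$ be the number of nonzero singular vectors. In the present notation the standard counting formulas read
\begin{equation}\label{counts}
s=(q^m-1)(h+1),\qquad
|G|=q^{\binom m2+m\kappa}\,|\GL_m(\F)|\prod_{j=0}^{n-m-1}(q^{j+\eps}+1).
\end{equation}

We fix a decomposition $V=L\oplus V_0\oplus L'$. Here $L$ and $L'$ are totally singular, with bases $e_1,\dots,e_m$ and $f_1,\dots,f_m$ satisfying $B(f_i,e_k)=\delta_{ik}$, and $V_0=(L\oplus L')^\perp$ is anisotropic. We write $y_i$ for the coordinate of $e_i$, $x_i$ for the coordinate of $f_i$, and $z_1,\dots,z_a$ for coordinates on $V_0$.

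\subsection{Pseudo-reflections}
A {\em pseudo-reflection} is an element $g$ with $\rank(g-1)=1$. For $H\leq G$ let $\delta(H)$ be the number of pseudo-reflections in $H$.

An isometry which fixes the hyperplane $w^\perp$ pointwise has the form $v\mapsto v+\lambda B(v,w)w$. The condition on $\lambda$ is $\lambda(1+\lambda Q(w))=0$ in case (O) and $\lambda+\bar\lambda+\lambda\bar\lambda B(w,w)=0$ in case (U). There is no condition in case (S). In every case there are $q^\eps-1$ nonzero solutions if $w$ is singular and $q^\eps$ if it is not. Hence
\begin{equation}\label{delta}
\delta(G)=q^\eps\,\frac{q^n-1}{q-1}-(h+1)\frac{q^m-1}{q-1}.
\end{equation}

\subsection{Norms, transfers and Dickson invariants}
The {\em norm} of a linear form under a group is the product of the distinct elements of its orbit. For $K\leq H$ and a $K$-invariant $f$, the {\em transfer} $\tr_K^H(f)$ is the sum of $gf$ over the cosets $gK$ in $H$.

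The Dickson invariants $c_i=c_i(y_1,\dots,y_m)$ are defined by
\begin{equation}\label{dickson}
\prod_{\ell\in\F y_1+\dots+\F y_m}(T-\ell)=\sum_{i=0}^m c_i\,T^{q^{m-i}},\qquad c_0=1.
\end{equation}
They have coefficients in $\F_p$, and $\deg c_i=q^m-q^{m-i}$. The polynomials $c_1,\dots,c_m$ form a homogeneous system of parameters, and the product of their degrees is $|\GL_m(\F)|$. We also use that the Moore determinant $\det(y_i^{q^{j-1}})_{1\leq i,j\leq m}$ is nonzero. See \cite[\S8.1]{B}.

\section{The Conjectures}
\name{Ferreira} and \name{Fleischmann} (\cite{FF}) showed that the invariant field of a Sylow $p$-subgroup of a finite classical group is generated by norms of variables and by images of the form under Steenrod operations. They raised the conjecture that the same holds for the ring of invariants. We prove this for the groups of Table~2.1 in Theorem~\ref{sylow}.

\name{Campbell}, \name{Shank} and \name{Wehlau} expected their description to extend to all finite classical groups, at least in odd characteristic (\cite{CSW1}). They also conjectured that two elements always suffice to generate the ring of invariants as an algebra over the Steenrod algebra (\cite{CSW2}). For the groups of Table~2.1 these statements are Theorem~\ref{main} and Corollary~\ref{steenrod}.

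\section{Classical Invariant Theory}

The first fundamental theorem for the complex orthogonal and symplectic groups says that the invariants of several vectors are generated by the values of the form. For the general linear group one uses the pairings of vectors with covectors. Over a finite field a single vector supplies many others, since the Frobenius map commutes with $G$. This suggests the following well-known invariants.

Let $X_1,\dots,X_n$ be coordinates on $V$ and let $(b_{kl})$ be the Gram matrix of $B$. For $j\geq0$ put
$$\xi_j:=\sum_{k,l}b_{kl}X_kX_l^{q^{j+\eps}},$$
except that $\xi_0:=Q$ in case (O). Since $c^{q^{j+\eps}}=\bar c$ for $c\in\F$, these polynomials do not depend on the coordinates and are $G$-invariant. We have $\deg\xi_j=q^{j+\eps}+1$.

Let $k$ be the algebraic closure of $\F$. We write $W_k:=W\otimes k$ for a subspace $W$ of $V$. For plus type in odd characteristic, the results of this section are in \cite[\S3]{CSW1}.

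\begin{lemma}\label{null}
Every common zero $v\in V_k$ of $\xi_0,\dots,\xi_{n-m-1}$ lies in $(gL)_k$ for some $g\in G$.
\end{lemma}

\begin{proof}
Let $F$ be the map which raises coordinates to the power $q$. Let $W_i$ be the span of $v,Fv,\dots,F^{i-1}v$, let $W$ be the union of the $W_i$, and put $r:=\dim W$. Then $\dim W_i=\min\{i,r\}$. The space $W$ is $F$-stable, hence defined over $\F$. By Witt's theorem it suffices to show that $W$ is totally singular. Put $c:=n-m$, so that $c\geq n/2$.

In case (S) we have $B(F^iv,F^{i+j+1}v)=\xi_j(v)^{q^i}$. So $W_{c+1}$ is totally singular. Its dimension is at most $n/2<c+1$, and therefore $W=W_{c+1}$.

In case (O) we have $Q(F^iv)=\xi_0(v)^{q^i}$, and $B(F^iv,F^{i+j}v)=\xi_j(v)^{q^i}$ for $j\geq1$. So $W_c$ is totally singular. Suppose that $r>c$. Then $c\leq n/2$, so $c=m$ and $n=2m$. The maximal totally singular subspaces $W_m$ and $FW_m$ meet in dimension $m-1$, so they belong to different families. But the family of such a subspace is determined by the parity of the dimension of its intersection with $L_k$, and $F$ preserves this dimension. This contradiction gives $W=W_c$.

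In case (U) put $\beta(u,w):=\sum b_{kl}u_kw_l^{\sqrt q}$. This is a nondegenerate pairing on $V_k$ which extends $B$. Since $\bar b_{kl}=b_{lk}$, we have
$$\beta(F^iv,F^jv)=\begin{cases}\xi_{j-i}(v)^{q^i},&\text{if }j\geq i;\\ \xi_{i-j-1}(v)^{q^{j+1/2}},&\text{if }j<i.\end{cases}$$
Thus $\beta(W_{c+1},W_c)=0$ and $\dim W_{c+1}+\dim W_c\leq n<2c+1$. Hence $W=W_c$ and $\beta(W,W)=0$.
\end{proof}

So the $\xi_j$ all vanish on $L$, and we need $m$ further invariants. Suppose $m\geq1$ and consider
$$\Phi(T):=\prod_{w\neq0\text{ singular}}\bigl(T-B(\,\cdot\,,w)\bigr)\in\F[V]^G[T].$$
The singular vectors in $L^\perp$ are the vectors of $L$. The stabilizer of $L$ induces all of $\GL(L)$. So by \eqref{counts}, each nonzero linear form on $L$ is the restriction of $B(\,\cdot\,,w)$ for exactly $h$ singular vectors $w$. Therefore $\Phi(T)$ restricts on $L$ to
$$T^{q^m-1}\Bigl(\sum_{i=0}^m c_iT^{q^{m-i}-1}\Bigr)^h.$$
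For $1\leq i\leq m$, let $d_i$ be the coefficient of $T^{s-(M-M/q^i)}$ in $\Phi(T)$. Since $h$ is a power of $p$,
\begin{equation}\label{restriction}
\deg d_i=M-M/q^i,\qquad d_i|_L=c_i^h.
\end{equation}
Everything below remains valid for any homogeneous invariants $d_1,\dots,d_m$ satisfying \eqref{restriction}. Lemma~\ref{null} has the following immediate consequence.

\begin{corollary}\label{hsop}
The invariants $\xi_0,\dots,\xi_{n-m-1},d_1,\dots,d_m$ form a homogeneous system of parameters for $\F[V]^G$.
\end{corollary}

\section{Counting Degrees}

For a finite group $H\leq\GL(V)$, the Hilbert series of $\F[V]^H$ has an expansion
$$|H|^{-1}(1-t)^{-n}+\gamma(H)(1-t)^{1-n}+\cdots$$
at $t=1$. \name{Benson} and \name{Crawley-Boevey} (\cite{BCB}; see also \cite[\S3.13]{B}) proved that
$$|H|\,\gamma(H)=\sum_W|H_W|\,\gamma(H_W).$$
Here $W$ runs over the hyperplanes of $V$, and $H_W$ is the pointwise stabilizer of $W$.

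Suppose $H\leq G$ and $W=w^\perp$. The linear forms vanishing at $w$ are fixed by $H_W$. A basis of them, together with the norm of one more linear form, is a system of parameters whose degrees multiply to $|H_W|$. So these elements generate $\F[V]^{H_W}$, and $|H_W|\gamma(H_W)=(|H_W|-1)/2$. We conclude that
\begin{equation}\label{BCB}
2|H|\,\gamma(H)=\delta(H)\qquad\text{for all }H\leq G.
\end{equation}

The next result is a form of the freeness test which \name{Broer} and \name{Chuai} (\cite{BC}) used for modules of covariants. It does not assume that the ring of invariants is Cohen--Macaulay.

\begin{proposition}\label{criterion}
Let $H\leq G$. Let $\theta_1,\dots,\theta_n$ be a homogeneous system of parameters for $\F[V]^H$, generating the algebra $A$. Let $g_1,\dots,g_l$ be homogeneous $H$-invariants and $r_1,\dots,r_l$ positive integers. Suppose that
\begin{enumerate}
\item the monomials $\prod g_i^{\alpha_i}$ with $0\leq\alpha_i<r_i$ are linearly independent over $A$;
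\item $\prod\deg\theta_i=|H|\prod r_i$;
\item $\sum(\deg\theta_i-1)-\sum(r_i-1)\deg g_i=\delta(H)$.
\end{enumerate}
Then these monomials form a basis of $\F[V]^H$ over $A$.
\end{proposition}

\begin{proof}
Let $R_0$ be the free $A$-module which the monomials span, and put $\tau:=1-t$. The Hilbert series of $R_0$ is
$$\frac{\prod r_i}{\prod\deg\theta_i}\,\tau^{-n}\Bigl(1+\tfrac12\Bigl(\sum(\deg\theta_i-1)-\sum(r_i-1)\deg g_i\Bigr)\tau+\cdots\Bigr).$$
By \eqref{BCB}, its first two terms agree with those for $\F[V]^H$. So if $D:=\F[V]^H/R_0$ is nonzero, then $\dim D\leq n-2$. The annihilator of $D$ in $A$ then contains a regular sequence of length two, and $\Ext^1_A(D,R_0)=0$. Thus the torsion module $D$ embeds in the domain $\F[V]^H$, which is impossible.
\end{proof}

\section{Outline of the Proof}

We apply Proposition~\ref{criterion} to $G$, the parameters of Corollary~\ref{hsop}, and certain monomials in $\xi_{n-m},\dots,\xi_{n-2}$. Conditions (2) and (3) follow from \eqref{counts} and \eqref{delta}. For condition (1) we pass to leading terms along $L$. There the form degenerates to the pairing of a vector with a covector, and we are left with a question about Dickson invariants which is the same for all types. Once we have a basis, the degrees alone force the relations to be a regular sequence.

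For a Sylow subgroup we split off one hyperbolic plane at a time, and apply Proposition~\ref{criterion} to the unipotent radical of the stabilizer of a singular vector.

\begin{example}
Take $G=\OO_5(q)$ with $q$ odd. It has order $2q^4(q^2-1)(q^4-1)$ and contains $q^4$ reflections. The parameters $\xi_0,\xi_1,\xi_2,d_1,d_2$ have degrees $2$, $q+1$, $q^2+1$, $q^4-q^3$ and $q^4-q^2$, whose product is $q|G|$. We try the basis $1,\xi_3,\dots,\xi_3^{q-1}$. Condition (3) holds because
$$(2q^4-q^3+q-1)-(q-1)(q^3+1)=q^4.$$
Along $L$, the invariants $\xi_1,\xi_2,\xi_3$ have leading terms $\eta_j=x_1Y_1^{q^j}+x_2Y_2^{q^j}$ for $j=0,1,2$, where $Y_i=y_i^q$. These satisfy $\eta_2=-c_1(Y)\eta_1-c_2(Y)\eta_0$. The leading terms of $d_1$ and $d_2$ are $c_1(Y)^q$ and $c_2(Y)^q$. So $\eta_2$ has degree $q$ over the field generated by the leading terms of the parameters, and condition (1) holds. Hence $\F[V]^G$ is a hypersurface, with a relation of degree $q^4+q$.
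\end{example}

\section{The Isometry Groups}

\subsection{A vector and a covector}
Let $m\geq1$ and let $x_1,\dots,x_m,Y_1,\dots,Y_m$ be indeterminates. Put $\eta_j:=\sum_ix_iY_i^{q^j}$. In this subsection $c_i$ denotes $c_i(Y_1,\dots,Y_m)$. Substitute $T=Y_l$ in \eqref{dickson}, raise to the power $q^j$, multiply by $x_l$ and sum over $l$. This gives
\begin{equation}\label{recurrence}
\sum_{i=0}^mc_i^{q^j}\eta_{m+j-i}=0\qquad(j\geq0).
\end{equation}
Relations of this kind appear in the work of \name{Bonnaf\'e} and \name{Kemper} (\cite{BK}) on a vector and a covector.

\begin{lemma}\label{model}
The elements $\eta_0,\dots,\eta_{m-1},c_1,\dots,c_m$ are algebraically independent. The monomials $\prod_{j=0}^{m-2}\eta_{m+j}^{\alpha_j}$ with $0\leq\alpha_j<q^{m-1-j}$ are linearly independent over
$$A_0:=\F[\eta_0,\dots,\eta_{m-1},c_1^{q^{m-1}},\dots,c_m^{q^{m-1}}].$$
\end{lemma}

\begin{proof}
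Since the Moore determinant is nonzero, $\eta_0,\dots,\eta_{m-1}$ are linearly independent linear forms in the $x_i$ over $\F(Y_1,\dots,Y_m)$. This gives the first claim.

By \eqref{recurrence}, every $\eta_j$ lies in the polynomial ring $\F[\eta_0,\dots,\eta_{m-1},c_1,\dots,c_m]$. This ring is free over $A_0$, with a basis of monomials in the $c_i$. The coordinates of our monomials in this basis form a matrix over $A_0$, and we must show that it has full rank. It suffices to do so after the specialization
$$\eta_0=\dots=\eta_{m-2}=0,\qquad\eta_{m-1}=1.$$
By \eqref{recurrence} and induction on $j$, this specialization sends $\eta_{m+j}$, for $0\leq j\leq m-2$, to $-c_{j+1}^{q^j}$ plus a polynomial in $c_1,\dots,c_j$. Use the lexicographic order with $c_m>\dots>c_1$. Our monomials then have lead monomials $\prod c_{j+1}^{q^j\alpha_j}$. These are distinct, and all their exponents are less than $q^{m-1}$. So the specialized monomials are linearly independent over $\F[c_1^{q^{m-1}},\dots,c_m^{q^{m-1}}]$, as required.
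\end{proof}

\subsection{Leading terms along $L$}
Put
$$A:=\F[\xi_0,\dots,\xi_{n-m-1},d_1,\dots,d_m],\qquad
\Gamma:=\Bigl\{\prod_{i=1}^{m-1}\xi_{n-1-i}^{\alpha_i}\Bigm|0\leq\alpha_i<q^i\Bigr\}.$$
For $m\leq1$ we have $\Gamma=\{1\}$.

\begin{proposition}\label{independent}
The monomials in $\Gamma$ are linearly independent over $A$.
\end{proposition}

\begin{proof}
We may assume $m\geq1$. Give each $y_i$ weight $0$, each $z_i$ weight $1$ and each $x_i$ weight $\nu:=q^\kappa+\frac12$. Let $\ini(f)$ be the component of lowest weight of $f$. Write $\xi^0_j$ for the restriction of $\xi_j$ to $V_0$. Then
\begin{equation}\label{xi}
\xi_j=\sum_ix_iy_i^{q^{j+\eps}}\pm\sum_iy_ix_i^{q^{j+\eps}}+\xi_j^0,
\end{equation}
where the second sum is omitted for the quadratic form $\xi_0=Q$. Whenever that sum is present, its weight exceeds $\nu$. The weight of $\xi^0_j$ is $q^{j+\eps}+1$. This is at most $q^\kappa$ for $j<a$, and at least $q^\kappa+1$ for $j\geq a$.

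By Corollary~\ref{hsop} applied to $V_0$, the polynomials $\xi^0_0,\dots,\xi^0_{a-1}$ are algebraically independent, and in particular nonzero. Putting $Y_i:=y_i^{q^\kappa}$ we obtain
$$\ini(\xi_j)=\xi_j^0\quad(j<a),\qquad \ini(\xi_{a+j})=\eta_j\quad(j\geq0).$$
By \eqref{restriction} we also have $\ini(d_i)=c_i(y)^h=c_i(Y)^{q^{m-1}}$.

Consider all products of a monomial in the generators of $A$ with an element of $\Gamma$. Note that $\ini(\xi_{n-1-i})=\eta_{m+j}$ with $j=m-1-i$, and that the $\xi^0_j$ involve only the variables $z_l$. So Lemma~\ref{model} shows that the components of lowest weight of these products are linearly independent over $\F$. Hence the products themselves are linearly independent over $\F$.
\end{proof}

\subsection{Generators and relations}

\begin{theorem}\label{main}
Let $G$ be any of the groups in Table~2.1. Then $\F[V]^G$ is a free $A$-module with basis $\Gamma$. If $m=0$ it is the polynomial ring $\F[\xi_0,\dots,\xi_{n-1}]$. If $m\geq1$ it is minimally generated by
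$$\xi_0,\dots,\xi_{n-2},\ d_1,\dots,d_m,$$
and it is a complete intersection. Its defining relations are the $m-1$ equations which express $\xi_{n-1-i}^{q^i}$ in the basis $\Gamma$, for $1\leq i\leq m-1$. Its Hilbert series is
$$\frac{\prod_{i=1}^{m-1}\bigl(1-t^{M+q^i}\bigr)}{\prod_{j=0}^{n-2}\bigl(1-t^{q^{j+\eps}+1}\bigr)\,\prod_{i=1}^m\bigl(1-t^{M-M/q^i}\bigr)}.$$
\end{theorem}

\begin{proof}
We check the conditions of Proposition~\ref{criterion}. Condition (1) is Proposition~\ref{independent}. The product of the degrees of the parameters is
$$h^m\,|\GL_m(\F)|\prod_{j=0}^{n-m-1}(q^{j+\eps}+1).$$
By \eqref{counts} this equals $q^{\binom m2}|G|=|\Gamma|\,|G|$, which is condition (2).

Since $\deg\xi_{n-1-i}=M/q^i+1$, the left side of condition (3) is
\begin{align*}
\sum_{j=0}^{n-m-1}q^{j+\eps}&+\sum_{i=1}^m\Bigl(M-\frac M{q^i}-1\Bigr)-\sum_{i=0}^{m-1}\Bigl(M+q^i-\frac M{q^i}-1\Bigr)\\
&=\sum_{j=0}^{n-1}q^{j+\eps}-\sum_{i=1}^m\frac M{q^i}-\sum_{i=0}^{m-1}q^i.
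\end{align*}
By \eqref{delta} this equals $\delta(G)$. So $\Gamma$ is a basis. This gives the Hilbert series and the generators, and it finishes the proof when $m\leq1$.

Now let $m\geq2$. Map the polynomial ring $A[T_1,\dots,T_{m-1}]$ onto $\F[V]^G$ by $T_i\mapsto\xi_{n-1-i}$. Expanding $\xi_{n-1-i}^{q^i}$ in the basis $\Gamma$ gives a homogeneous element
$$\rho_i=T_i^{q^i}-\sum_\alpha a_{i,\alpha}T^\alpha\qquad(a_{i,\alpha}\in A,\quad 0\leq\alpha_l<q^l)$$
of the kernel. Let $\bar\rho_i\in\F[T_1,\dots,T_{m-1}]$ be its reduction modulo the elements of $A$ of positive degree.

Suppose that one of these monomials $T^\alpha$ occurs in $\bar\rho_i$. Comparing degrees gives
$$\sum_l\alpha_l+\sum_l\alpha_lM/q^l=q^i+M.$$
Both $\sum\alpha_l$ and $q^i$ are less than $q^m$. All the other terms are multiples of $M/q^{m-1}=q^{m+\kappa}$. Therefore
$$\sum_l\alpha_l=q^i,\qquad\sum_l\alpha_lq^{-l}=1.$$
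If $\alpha_l=0$ for all $l>i$, these two equations force $\alpha_i=q^i$, which is excluded. Hence $\bar\rho_i\equiv T_i^{q^i}$ modulo $(T_{i+1},\dots,T_{m-1})$.

It follows that the origin is the only common zero of the $\bar\rho_i$. So they form a regular sequence, and the quotient by them has dimension $\prod q^i=|\Gamma|$. By Nakayama's lemma, $A[T_1,\dots,T_{m-1}]/(\rho_1,\dots,\rho_{m-1})$ is generated by $|\Gamma|$ elements as an $A$-module. It maps onto the free module $\F[V]^G$ of rank $|\Gamma|$, so this map is an isomorphism. Thus $\F[V]^G$ is a complete intersection.

Finally, each $\rho_i$ has degree $M+q^i$, which exceeds the degree of every generator. So no generator is redundant.
\end{proof}

\begin{remark}
Put $d_0:=1$. Take $j=m-1-i$ in \eqref{recurrence} and raise the result to the power $q^i$. We see that the terms of lowest weight in the $i^{\rm th}$ relation are
$$\sum_{l=0}^md_l\,\xi_{n-1-i-l}^{q^i}.$$
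For plus type in odd characteristic, this matches the form of the relations in \cite{CSW1}.
\end{remark}

\section{The Sylow Subgroups}

\subsection{Splitting off a hyperbolic plane}
Suppose $m\geq1$. Write $e,f,x,y$ for $e_1,f_1,x_1,y_1$, so that $x=B(\,\cdot\,,e)$ and $y=\pm B(\,\cdot\,,f)$. Put $V':=\langle e,f\rangle^\perp$. Let $G'$ be the isometry group of $V'$, and let $\xi'_j$ be the restriction of $\xi_j$ to $V'$. We regard $\F[V']$ as a subring of $\F[V]$.

The stabilizer of $e$ in $G$ is $E\rtimes G'$, where $E$ consists of the elements which fix $e$ and act trivially on $e^\perp/\F e$. By Witt's theorem, $E$ permutes the singular vectors $f+u+ce$, with $u\in V'$ and $c\in\F$, simply transitively. For each $u$ there are $q^\eps$ admissible values of $c$. The element which sends $f$ to $f+u+ce$ sends $u'\in V'$ to $u'\mp B(u',u)e$. We read off the following facts.
\begin{itemize}
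\item The order of $E$ is $q^{n-2+\eps}$, and the norm $N$ of $y$ under $E$ is monic in $y$ of this degree.
\item The $E$-orbit of a nonzero linear form $\ell$ on $V'$ is $\ell+\F x$.
\item For $g\in E$, the rank of $g-1$ is two unless $u=0$. Hence $\delta(E)=q^\eps-1$.
\end{itemize}

Let $\psi:\F[V']\to\F[V]^E$ be the algebra homomorphism which sends a linear form $\ell$ to
$$\psi(\ell):=\prod_{c\in\F}(\ell+cx)=\ell^q-x^{q-1}\ell.$$
It is $G'$-equivariant, and $\psi(g)\equiv g^q$ modulo $x$ for every $g\in\F[V']$. In particular it is injective. The group $E$ and the map $\psi$ are also the starting point of the induction in \cite{CSW1}.

\begin{theorem}\label{step}
Let $H$ be any subgroup of $G'$ and put $C:=\F[V']^H$. Then $\F[V]^{EH}$ is a free module over $\psi(C)[x,N]$, with basis the monomials $\prod_{j=0}^{n-3}\xi_j^{\alpha_j}$ with $0\leq\alpha_j<q$. Moreover
$$\F[V]^{EH}/(x)\cong C[N,T_0,\dots,T_{n-3}]/(T_j^q-\xi_j'\mid 0\leq j\leq n-3).$$
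In particular, if $C$ is a complete intersection then so is $\F[V]^{EH}$.
\end{theorem}

\begin{proof}
First take $H=1$. Let $X_1,\dots,X_{n-2}$ be coordinates on $V'$, with Gram matrix $(b_{kl})$. The invariants $x,\psi(X_1),\dots,\psi(X_{n-2}),N$ form a system of parameters. The product of their degrees is $q^{n-2}|E|$, which is condition (2) of Proposition~\ref{criterion}. Condition (3) holds because
$$(q^{n-2+\eps}-1)+(n-2)(q-1)-(q-1)\sum_{j=0}^{n-3}(q^{j+\eps}+1)=q^\eps-1.$$

For condition (1), note that in all cases $\partial\xi'_j/\partial X_k=\sum_lb_{kl}X_l^{q^{j+\eps}}$. So the Jacobian determinant of $\xi'_0,\dots,\xi'_{n-3}$ is $\det(b_{kl})$ times a power of a Moore determinant, and it is nonzero. Thus $\F(V')$ is separably algebraic over $\F(\xi'_0,\dots,\xi'_{n-3})$. It follows that the $\xi'_j$ generate $\F(V')$ over the subfield $\F(V')^q$ of $q^{\rm th}$ powers. This extension has degree $q^{n-2}$, so the monomials $\prod(\xi'_j)^{\alpha_j}$ with $\alpha_j<q$ are a basis for it.

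Now suppose there is a nontrivial linear relation among the monomials $\prod\xi_j^{\alpha_j}$ over the algebra of parameters. We may assume that $x$ does not divide all its coefficients. Modulo $x$, the invariant $\xi_j$ becomes $\xi'_j$, the parameter $\psi(X_k)$ becomes $X_k^q$, and $N$ remains transcendental over $\F(V')$. This contradicts the previous paragraph. So condition (1) holds, and the monomials are a basis of $\F[V]^E$ over $\psi(\F[V'])[x,N]$.

A general $H$ normalizes $E$, fixes $x$, $N$ and the $\xi_j$, and commutes with $\psi$. Taking $H$-invariants gives the first assertion.

The invariant $\xi_j^q-\psi(\xi'_j)$ is divisible by $x$ in $\F[V]$, and hence in $\F[V]^{EH}$. So $\psi$ and $T_j\mapsto\xi_j$ define a homomorphism from the ring on the right of the displayed formula to the ring on the left. It carries a basis over $C[N]$ to a basis, so it is an isomorphism. The last assertion follows, since $x$ is not a zero divisor and the monic polynomials $T_j^q-\xi'_j$ form a regular sequence.
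\end{proof}

\subsection{The full Sylow subgroup}

\begin{theorem}\label{sylow}
Let $G$ be any of the groups in Table~2.1 and let $P$ be a Sylow $p$-subgroup. There is a basis of $V^*$, on which $P$ acts by triangular matrices, whose norms $N_1,\dots,N_n$ have the following property. They form a system of parameters, and $\F[V]^P$ is a free module over $\F[N_1,\dots,N_n]$ with basis the monomials
$$\prod_{j=0}^{n-3}\xi_j^{\alpha_j},\qquad 0\leq\alpha_j<q^{\lfloor(n-1-j)/2\rfloor}.$$
In particular $\F[V]^P$ is generated by $N_1,\dots,N_n,\xi_0,\dots,\xi_{n-3}$. It is a complete intersection.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n\leq2$, the norms of any triangular basis form a system of parameters whose degrees multiply to $|P|$. So they generate $\F[V]^P$.

Let $n\geq3$. Then $m\geq1$ and $h>1$. By \eqref{counts}, the index $s$ of $EG'$ in $G$ is prime to $p$. After conjugating, we may assume that $P=EP'$ with $P'$ a Sylow $p$-subgroup of $G'$.

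Take the basis of $(V')^*$ given by induction, with norms $N'_1,\dots,N'_{n-2}$, and adjoin $x$ and $y$. The norms of this basis under $P$ are $x,\psi(N'_1),\dots,\psi(N'_{n-2}),N$. By Theorem~\ref{step} and induction, $\F[V]^P$ is a complete intersection. It is free over the algebra generated by these norms, with basis
$$\prod_{j=0}^{n-3}\psi(\xi'_j)^{\beta_j}\xi_j^{\gamma_j},\qquad0\leq\beta_j<q^{\lfloor(n-3-j)/2\rfloor},\quad0\leq\gamma_j<q.$$
Modulo $x$ this element equals $\prod\xi_j^{q\beta_j+\gamma_j}$. By Nakayama's lemma these monomials also form a basis.
\end{proof}

By \cite{CHP}, the invariants of a group are Cohen--Macaulay whenever those of a Sylow $p$-subgroup are. So every parabolic subgroup of $G$ has a Cohen--Macaulay ring of invariants.

\section{Applications}

\subsection{The Orthogonal Groups}
For an orthogonal group in Table~2.1 with $m\geq1$, the generators in Theorem~\ref{main} have degrees
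$$2,\ q+1,\ \dots,\ q^{n-2}+1\qquad\text{and}\qquad q^{n-1}-q^{n-1-i}\quad(1\leq i\leq m).$$
The relations have degrees $q^{n-1}+q^i$ for $1\leq i\leq m-1$. So the type of the form enters only through its Witt index, and the parity of $q$ does not enter at all. For every group in Table~2.1, the ring $\F[V]^G$ is polynomial exactly when $m\leq1$. This agrees with the classification of \name{Kemper} and \name{Malle} (\cite{KM}).

\subsection{Generation over the Steenrod Algebra}
The Steenrod operations $\PP^i$ are defined by requiring $\sum\PP^it^i$ to be the algebra homomorphism which sends each linear form $\ell$ to $\ell+\ell^qt$. They commute with $\GL(V)$ and with restriction to subspaces. Also $\PP^{hi}(f^h)=(\PP^if)^h$.

\begin{corollary}\label{steenrod}
As an algebra over the Steenrod algebra, $\F[V]^G$ is generated by $\xi_0$ and $d_1$ if $m\geq1$, and by $\xi_0$ if $m=0$.
\end{corollary}

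\begin{proof}
The definitions give $\PP^{q^{j+\eps}}\xi_j=\xi_{j+1}$.

Next we recall why $\PP^{q^{m-i-1}}c_i=-c_{i+1}$ for $1\leq i<m$. Apply $\PP^{q^{m-i-1}}$ to the identity $\sum_lc_l\ell^{q^{m-l}}=0$, where $\ell\in L^*$. The result is a polynomial in $\ell$ of degree less than $q^m$ which vanishes for all $q^m$ choices of $\ell$. So its coefficients are zero. The coefficient of $\ell^{q^{m-i}}$ is $\PP^{q^{m-i-1}}c_i+c_{i+1}$.

Now put $d'_1:=d_1$ and $d'_{i+1}:=-\PP^{hq^{m-i-1}}d'_i$. These invariants satisfy \eqref{restriction}, so they may replace the $d_i$ in Theorem~\ref{main}.
\end{proof}

\subsection{The Special and Commutator Subgroups}
Let $n\geq2$. In case (U) put $\Omega:=\SU(V)$. In case (O) with $q$ odd, let $\Omega$ be the common kernel of the determinant and the spinor norm. In case (O) with $q$ even, let $\Omega$ be the subgroup of index two consisting of the $g$ with $\rank(g-1)$ even.

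\begin{corollary}
If $\Omega\leq H\leq G$ then $\F[V]^H$ is a complete intersection.
\end{corollary}

\begin{proof}
Put $R:=\F[V]^G$. We show that $\F[V]^H$ arises from $R$ by adjoining roots of at most two monic polynomials, with the expected monomial basis.

In the first two cases $G/\Omega$ is abelian of order prime to $p$, and $G$ is generated by pseudo-reflections. We follow the argument of \name{Stanley} (\cite{St}). Let $\sigma$ be a diagonalizable pseudo-reflection whose hyperplane has equation $\ell$, with $\sigma\ell=\zeta\ell$. If $f$ is a nonzero semi-invariant which vanishes to order exactly $i$ along this hyperplane, then $\sigma f=\zeta^if$.

In case (U), let $J$ be the product of the forms $B(\,\cdot\,,w)$, with one $w$ from each nonsingular line. Then $J$ is a semi-invariant with character $\det^{-1}$. For $0\leq i\leq\sqrt q$, the semi-invariants with character $\det^{-i}$ form the module $RJ^i$. If $H/\Omega$ has order $l$, it follows that $\F[V]^H=R[J^l]$, with $J^{\sqrt q+1}\in R$.

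In case (O) with $q$ odd, define $J_+$ and $J_-$ in the same way, using the lines on which $Q$ takes nonzero square values and nonsquare values respectively. The modules of semi-invariants for the four characters of $G/\Omega$ are $R$, $RJ_+$, $RJ_-$ and $RJ_+J_-$. So $\F[V]^H$ is one of $R$, $R[J_+]$, $R[J_-]$, $R[J_+J_-]$ and $R[J_+,J_-]$, where $J_\pm^2\in R$.

Finally let $q$ be even in case (O). Put $J:=\prod_{Q(w)=1}B(\,\cdot\,,w)\in R$. For $f\in\F[V]^\Omega$ we have $\tr_\Omega^G(f)=f+\sigma f$ for every pseudo-reflection $\sigma$, and so $\tr_\Omega^G(f)\in JR$. It suffices to find a homogeneous $\phi\in\F[V]^\Omega$ with $\tr_\Omega^G(\phi)=J$. For then $\F[V]^\Omega=R\oplus R\phi$ and $\phi^2+J\phi\in R$.

We find a subgroup $K\not\leq\Omega$ of odd index and a $(K\cap\Omega)$-invariant $f$ with $\tr_{K\cap\Omega}^K(f)=J$. Then $\phi:=\tr_{K\cap\Omega}^\Omega(f)$ has transfer $[G:K]J=J$.

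If $n=2$, choose $w$ with $Q(w)=1$ and a linear form $\ell$ with $\ell(w)=1$. Let $K$ be generated by $v\mapsto v+B(v,w)w$, and take $f:=\ell J/B(\,\cdot\,,w)$.

If $n>2$, take $K:=EG'$ and note that $E\leq\Omega$. Let $J'$ and $\phi'$ be the elements given by induction for $V'$. Then $\psi(J')$ is the product of the forms $B(\,\cdot\,,u+ce)$ with $u\in V'$, $Q(u)=1$ and $c\in\F$. So it is a $K$-invariant divisor of $J$, and we take $f:=\psi(\phi')J/\psi(J')$.
\end{proof}

\subsection{The Exceptional Groups}
A {\em bireflection} is an element $g$ with $\rank(g-1)\leq2$. \name{Kemper} proved that a $p$-group with Cohen--Macaulay invariants is generated by bireflections (\cite{K1}). He also proved that if a finite linear group has Cohen--Macaulay invariants, then so does the pointwise stabilizer of any subspace (\cite{K2}). We combine these two results. In this subsection $G$ and $V$ have a new meaning.

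\begin{theorem}
Let $p\geq5$ and let $\mathbf G$ be a split simply connected group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Let $G=\mathbf G(\F_q)$ and let $V$ be a nontrivial irreducible $kG$-module. Then $k[V]^G$ is not Cohen--Macaulay.
\end{theorem}

\begin{proof}
Suppose that it is. By Steinberg's theorem, $V$ is the restriction of an irreducible $\mathbf G$-module of highest weight $\lambda\neq0$. Let $\mathbf T\subset\mathbf B$ be a split maximal torus and a Borel subgroup. Write $\WW$ for the Weyl group, $X_\gamma$ for the root subgroups and $\theta$ for the highest root. A weight vector of weight $\mu\in\WW\lambda$ is fixed by $X_\gamma$ if and only if $(\mu,\gamma)\geq0$.

Let $K\leq\mathbf G$ be the pointwise stabilizer of $V^{X_\theta}$. The stabilizer of this subspace is the maximal parabolic subgroup $N_{\mathbf G}(X_\theta)$, and $K$ is normal in it. We claim that $K$ contains $X_\alpha$ for no simple root $\alpha$. It is enough to find $\mu\in\WW\lambda$ with $(\mu,\theta)\geq0$ and $(\mu,\alpha)<0$.

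Start with any $\mu\in\WW\lambda$ having $(\mu,\alpha)\neq0$. If $\alpha\perp\theta$, adjust the two signs by reflections. Otherwise $\alpha$ and $\theta$ span a root system of type $A_2$. Some element of $\WW$ acts as $-1$ on its plane; in type $E_6$, use a subsystem of type $D_4$ containing it. So $\WW$ induces the rotation of this plane through $\pi/3$. The two inequalities define a half-open sector of angle $\pi/3$, and the claim follows.

If $t\in K\cap\mathbf T$ and $\alpha(t)\neq1$ for a simple root $\alpha$, then $X_\alpha=[t,X_\alpha]\leq K$. So every semisimple element of $K$ is central in $\mathbf G$, and therefore acts trivially on $V$. Thus $K\cap G$ acts on $V$ as a nontrivial $p$-group. By Kemper's results, some nontrivial unipotent element is a bireflection. The closure of every nontrivial unipotent class contains the long root elements (see \cite{Sp}). So any $1\neq u\in X_\theta$ is a bireflection.

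Let $Y$ be the span of the weight vectors which are fixed by $X_{-\theta}$ and whose weight $\mu$ has $(\mu,\theta)<0$. A vector fixed by $X_{-\theta}$ and by $u$ is fixed by $\langle X_\theta,X_{-\theta}\rangle$. So $u-1$ is injective on $Y$, and $\dim Y\leq2$. In particular, the reflection in any long root moves at most four elements of $\WW\lambda$. Since the long roots span, $|\WW\lambda|$ is at most four times the rank of $\mathbf G$. But in types $F_4$, $E_6$, $E_7$ and $E_8$ the smallest nonzero orbits have $24$, $27$, $56$ and $240$ elements. So $\mathbf G$ has type $G_2$.

Let $\alpha$ be the short and $\beta$ the long simple root. At most two elements of $\WW\lambda$ pair negatively with $\theta$, and so $\lambda=c(2\alpha+\beta)$ for some $c\geq1$. Under $\langle X_\alpha,X_{-\alpha}\rangle$, the lowest weight vector generates a subspace of $Y$ which maps onto the simple $\SL_2$-module of highest weight $c$. Since $\dim Y\leq2$, the integer $c$ is a power of $p$. A Frobenius twist does not affect the Cohen--Macaulay property, so we may assume that $V$ is the module of dimension seven.

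Now consider the pointwise stabilizer in $\mathbf G$ of the weight spaces for $2\alpha+\beta$, $\alpha+\beta$ and $\alpha$. It preserves the highest weight line and the sum of the two highest weight spaces, so it lies in $\mathbf B$. It is unipotent, because these weights generate the weight lattice, and it is normalized by $\mathbf T$. Hence it is a product of root subgroups, namely $X_{2\alpha+\beta}X_{3\alpha+\beta}X_{3\alpha+2\beta}$.

Let $g$ be an element of this group with nontrivial first component. Modulo higher weights, $g-1$ maps the weight spaces for $0$, $-\alpha$ and $-\alpha-\beta$ onto those for $2\alpha+\beta$, $\alpha+\beta$ and $\alpha$. So $\rank(g-1)\geq3$. The corresponding stabilizer in $G$ is therefore a $p$-group which is not generated by bireflections. This is the required contradiction.
\end{proof}

\end{document}
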